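# A short proof of Melikhov's torsion obstruction to projected embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov showed that certain torsion elements of the transverse fundamental group π(f) prevent a map f: N → M from lifting to an embedding in M × ℝ². We give a short proof, valid in every degree and dimension, by summing the powers of one Burau matrix. No link-homotopy theory is used. We also show that the torsion element must be assumed to have nontrivial monodromy, even for maps S² → S².

## 1. Introduction

Let f: N → M be a generic smooth map between closed connected oriented n-manifolds, and put d = |deg f|. The map f is a *2-prem* if there is a map g: N → ℝ² such that f × g: N → M × ℝ² is a smooth embedding. Melikhov [Me] introduced the transverse fundamental group π(f) and its monodromy φ: π(f) → S_d. The definitions are recalled in §2.3. Let T_d be the group of concordance classes of d-strand string links, not necessarily pure.

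**Theorem A.** *If f is a 2-prem, then φ factors through T_d, and every element of finite order in π(f) has trivial monodromy.*

In particular, a torsion element with nontrivial monodromy shows that f is not a 2-prem.

### Previous results

Melikhov proved the factorization through T_d. He deduced the torsion obstruction when the order of the monodromy is divisible by 2, 3 or 5 [Me, §2.2, the corollary with source label 2.10]. For d < 7 this covers every nontrivial monodromy. His proof passes from T_d to the homotopy braid group, and uses:

1. the Giffen–Goldsmith theorem that concordance implies link homotopy [Gi, Go];
2. the Habegger–Lin theory of string links up to link homotopy [HL];
3. Humphries' theorem on torsion in homotopy braid groups [Hu].

Graff [Gr] later proved that all homotopy braid groups are torsion-free. Substituting this for (3) gives Theorem A, and this is the best previous route that I know. Graff's proof uses welded braids, arrow calculus, the faithfulness of the homotopy welded Artin representation, and the reduced Magnus expansion.

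### What is new

The first contribution is the proof of Theorem A in §2. It replaces (1), (2), (3) and Graff's theorem by an elementary matrix lemma. Apart from transversality, it uses only standard homology theory and Nakayama's lemma.

The passage from 2-prems to string links is Melikhov's. The Burau matrix of a string link is due to Le Dimet [LD], and we use the homological construction of Kirk, Livingston and Wang [KLW]. Both steps are proved below. The idea of playing the invariant boundary loop against a cyclic symmetry also appears, for the Magnus expansion, in the last step of [Gr].

The second contribution concerns the exact statement. Theorem 1.3 of [Me] is presented as a special case of the corollary cited above, but its wording omits the monodromy hypothesis. It says that a map of degree less than 7 between orientable surfaces is not a 2-prem if π(f) contains torsion. The argument in [Me] does not treat torsion with trivial monodromy, and in that case the assertion is false.

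**Theorem B.** *There is a generic fold map f: S² → S² of degree 1 which is a 2-prem and for which π(f) contains an element of order 2.*

So Theorem 1.3 of [Me] must be read with the monodromy hypothesis. Theorem A proves it in that form, with no restriction on degree or dimension. Theorem B also answers the question, raised after that theorem, whether π(f) can have torsion when π₁(M) does not. Its proof in §3 is independent of the proof of Theorem A.

## 2. Proof of Theorem A

### 2.1. A matrix lemma

Put Λ = ℤ[[s]] and t = 1 + s. Let z = (1, t, …, t^{m−1}) ∈ Λ^m, and let ε: Λ^m → Λ be the sum of the coordinates.

**Lemma 1.** *Let m ≥ 2 and B ∈ GL_m(Λ). Suppose that Bz = z, that εB = ε, and that B mod s is the permutation matrix of an m-cycle. Then B has infinite order.*

*Proof.* A B-fixed vector with first coordinate 0 is zero. Otherwise, dividing it by the largest possible power of s and setting s = 0 would give a nonzero vector that has first coordinate 0 and is fixed by an m-cycle. Hence every fixed vector is a Λ-multiple of z.

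Suppose B^k = 1 with k ≥ 1, and let e₁ = (1, 0, …, 0). The vector e₁ + Be₁ + ⋯ + B^{k−1}e₁ is fixed, so it equals cz for some c ∈ Λ. Applying ε gives

$$k=c\,(1+t+\dots+t^{m-1}).$$

Take a prime p dividing m, and write c = p^r c′ with c′ ≠ 0 mod p. Then c′(1 + t + ⋯ + t^{m−1}) is a constant. But in the domain 𝔽_p[[s]] both factors are nonzero, and the second has constant term m = 0. So their product is not constant, a contradiction. ∎

### 2.2. String links

Let I = [0,1], let D be a closed disc, and let S be a finite set in its interior.

A *string link* is a family of disjoint, smooth, neatly embedded arcs in I × D joining {0} × S to {1} × S. It induces a permutation of S. A *concordance* is a family of |S| disjoint, neatly embedded squares in I × I × D. Each square is bounded by a strand of one string link over I × {0}, a strand of another over I × {1}, and two segments of ∂I × I × S. Under stacking, concordance classes form the group T_{|S|}, with inverses given by reflection.

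**Lemma 2.** *An element of finite order in T_d induces the trivial permutation.*

*Proof.* Suppose that β^k is concordant to the trivial string link and that the permutation of β has a cycle of length m ≥ 2. Erase all strands and squares that do not start in this cycle. We may then assume that |S| = m and that β induces an m-cycle. We construct a matrix contradicting Lemma 1.

Put F = D ∖ S and choose a point o ∈ ∂D. Let X ⊂ K × D be the complement of any string link (K = I) or concordance (K = I²). The fibre over each corner v of K gives an inclusion i_v: F → X.

By excision and the Thom isomorphism, the integral homology of (K × D, X) is free on the normal discs of the m removed components. The disc {v} × D meets each component once, transversally. Hence (D, F) → (K × D, X) is an isomorphism on integral homology, and so is i_v. In particular, we get a local system Λ on X by letting each positively oriented meridian act as t. We trivialize it over K × {o}.

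The modules H_q(X, i_vF; Λ) are finitely generated, since Λ is Noetherian and the pair has finite homotopy type. Multiplication by s is onto on them, by the long exact sequence of

$$0\to\Lambda\xrightarrow{\,s\,}\Lambda\to\mathbb Z\to0 .$$

They therefore vanish by Nakayama's lemma. So each corner gives an isomorphism

$$i_v:\ V=H_1(F,o;\Lambda)\ \longrightarrow\ H_1(X,K\times\{o\};\Lambda).$$

For a string link γ, define its Burau matrix B(γ) = i₀⁻¹i₁ ∈ Aut V. Inserting the middle fibre of a stacked link shows that B(γγ′) = B(γ)B(γ′). Concordant string links have the same matrix: in the complement of a concordance, the two corners on either side in ∂I × I give homotopic inclusions. The trivial string link has matrix 1. Thus B = B(β) satisfies B^k = 1.

Now F deformation retracts to a wedge of m meridians whose product is ∂D. They form a basis of V = Λ^m, and in this basis:

* The class of ∂D is z. The cylinder I × ∂D shows that Bz = z.
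* The boundary map V → H₀(o; Λ) = Λ sends each meridian to t − 1, so it equals sε. By naturality sεB = sε, so εB = ε.
* Modulo s, the map B is i₀⁻¹i₁ on integral homology. It takes the meridian at one end of a strand to the meridian at the other end, so it is the matrix of an m-cycle.

This contradicts Lemma 1. ∎

### 2.3. From 2-prems to string links

We first recall the definitions from [Me, §2.1]. All paths and homotopies in M are taken transverse to f, and paths are constant near their ends. A bar denotes the reversed path. The *pullback* of h: K → M is the manifold

$$h^*N=\{(u,x)\in K\times N: h(u)=f(x)\}.$$

A *through arc* of a path is a component of its pullback that joins the fibres over 0 and 1. Counted with signs, there are deg f through arcs.

The definition of π(f) uses a path ℓ, from a regular value a to a regular value b, with exactly d through arcs. Our argument works for any such ℓ. If b has exactly d preimages, ℓ can be taken constant.

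Let S ⊂ f⁻¹(a) be the set of initial points of these arcs. For a loop j at b, put $\hat j=\ell j\bar\ell$. The points of f⁻¹(a) ∖ S are paired off by arcs over ℓ. So $\hat j$ has exactly d through arcs, running from S to S. Their permutation is the *monodromy* φ(j).

A based homotopy j_τ is *coherent* if, in the pullback of $\hat j_\tau$ over I × I, the through arcs lie in d components that are squares. Each square must be bounded by a through arc of $\hat j_0$, a through arc of $\hat j_1$, and two segments over ∂I × I. (These are the annuli of [Me], cut open over the base point.) The group π(f) consists of coherent homotopy classes of loops at b, under concatenation.

*Proof of Theorem A.* Let f × g be an embedding, and let D be a disc containing g(N) in its interior. The map (u, x) ↦ (u, g(x)) embeds every pullback in K × D, because u determines f(x). So the through arcs of $\hat j$ become a string link β(j) with permutation φ(j), and coherent homotopies become concordances.

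The standard contraction of the loop $\bar\ell\ell$ is coherent. Indeed, in the resulting homotopy from $\ell\bar\ell\ell\bar\ell$ to $\ell\bar\ell$, each through arc of ℓ sweeps out three strips. These are attached, each by one end, to a single disc lying over b, and the union is the required square.

Hence $j\bar\ell\ell j'$ represents the product [j][j′]. Its associated loop at a is $\hat j\hat j'$, so its string link is β(j)β(j′). Thus β defines a homomorphism π(f) → T_d lifting φ. It sends elements of finite order to elements of finite order, and these induce the trivial permutation by Lemma 2. ∎

## 3. Proof of Theorem B

The construction elaborates the linked folds of the two-dimensional example in [Me, §3.2].

### 3.1. The map

Consider the tree shaped like the letter H. It has a *bar*, legs 1 and 2 at one end of the bar, and legs 3 and 4 at the other end. Put

$$\omega=\begin{pmatrix}0&1&0&1\\1&0&1&0\\0&1&1&0\\1&0&0&1\end{pmatrix}.$$

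In ℂ ⊂ S², consider the half-planes R = {Im > −1} and R′ = {Im < 1}. Draw immersed copies A ⊂ R and A′ ⊂ R′ of the tree, with only transverse double crossings of edges, so that:

1. No leaf lies in the closure of the strip R ∩ R′.
2. In each tree, the four legs end in straight segments that cross pairwise inside a round disc. This disc lies in that tree's half-plane and contains no leaf.
3. The two bars cross, and leg i of A crosses leg j of A′ exactly when ω_{ij} = 0. No other edge of A meets an edge of A′.

To do this, first draw A above the strip and A′ below it, satisfying (2). For each of the nine pairs in (3), push thin fingers from the two edges to a separate place in the strip, and let them cross there. The fingers may cross their own tree freely. Choose b in the strip, far to the right of both trees.

Thicken the trees to thin immersed discs U → R and U′ → R′. Around each of the eight leaves p choose a small closed disc Δ_p. Take it so small that it meets the trees only in the end of its leg, and that its preimage in U ⊔ U′ is a single disc around that leaf.

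For each leaf p, choose a slightly thinner thickening U_p of the *whole* tree containing p, still containing Δ_p in its interior. Put all the boundary curves in general position. Let Σ_p be the double of U_p. It is a sphere with an upper and a lower sheet, and it maps to S² with a fold along ∂U_p.

Start with the identity map of S², whose domain we call the *base sheet*. For each p, remove the interior of Δ_p from the base sheet and from the lower sheet of Σ_p, and glue the two boundary circles with a fold. The resulting surface N is a connected sum of spheres, hence a sphere. The resulting map f: N → S² has only folds, and their images have normal crossings, so f is stable. The point b has one preimage, so f has degree 1 and we take ℓ constant.

The map f is a 2-prem. To see this, put the base sheet in S² × {0} and choose eight distinct rays ρ_p from the origin of ℝ². Lift U_p to an embedded disc in S² × (ρ_p ∖ {0}) by making its crossings into overpasses. Realize Σ_p as the boundary of a thin slab around this disc, and join it to the base sheet by a tube over ∂Δ_p. The eight pieces are disjoint because they use different rays.

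Let P be the complement in S² of the eight discs Δ_p. Loops and homotopies in P lift to the base sheet, and these lifts are components of their pullbacks. We therefore have a homomorphism π₁(P, b) → π(f). Capping off the constant end of a null-homotopy turns the definition of coherence into the following criterion.

> **(C)** A loop l in P is trivial in π(f) if and only if it extends to an f-transverse map h: W → S² of a disc such that the component of the pullback containing the base-sheet lift of l is a disc.

### 3.2. An element whose square is trivial

Apply (C) to the immersion of W = U. The relevant component of the pullback is the connected sum of W with one sphere Σ_p at each leaf, so it is a disc. Hence ∂U, joined to b by any path in P, is trivial in π(f). The same holds for ∂U′.

Next take any crossing of two edges, from the same tree or from different trees. For each of the two edges take a separate copy of its thickened tree. Glue the two copies along the small square at this one crossing. The result W is an immersed disc. Again the relevant component of the pullback is the connected sum of W with one sphere at each of its leaves. So ∂W is trivial in π(f).

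The crossing cuts the first tree into two branches. Let λ and λ′ be the loops, based at the crossing, that run around these thickened branches. Define μ and μ′ in the same way for the second tree. We have shown that

$$\lambda\lambda'=\mu\mu'=\lambda\mu\lambda'\mu'=1 .$$

Therefore *the branch loops λ and μ at any crossing commute in π(f)*, when they are joined to b by the same path in P.

By (2), this applies to each pair among four free generators of π₁(R ∩ P), namely the lassos along the final segments of the legs of A. So the image of π₁(R ∩ P, b) in π(f) is abelian, and the image of a loop in R ∩ P depends only on its winding numbers about the leaves of A. Let x₁, …, x₄ be the images of the counterclockwise meridians of these leaves. A branch loop represents the product of the x_i over the leaves of that branch. Define y₁, …, y₄ in the same way for A′.

Join the crossings in (3) to b inside the strip. We obtain these relations:

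* The x_i commute with each other, and x₁x₂x₃x₄ = 1.
* The y_j commute with each other, and y₁y₂y₃y₄ = 1.
* x_i commutes with y_j whenever ω_{ij} = 0.
* x₁x₂ commutes with Y = y₁y₂ = (y₃y₄)⁻¹.

The element x₁x₃ = (x₂x₄)⁻¹ commutes with y₁ and y₂. The element x₁x₄ = (x₂x₃)⁻¹ commutes with y₃ and y₄. Thus Y commutes with x₁x₂, x₁x₃ and x₁x₄, and hence with their product x₁².

With the convention [x, y] = xyx⁻¹y⁻¹, put

$$\alpha=[x_1,y_2]=[x_1,Y].$$

The two commutators agree because y₁ commutes with x₁ and y₂. The first expression shows that α commutes with x₂. The second shows that α commutes with x₁x₂. So α commutes with x₁, and

$$\alpha^2=(x_1\alpha x_1^{-1})\,\alpha=[x_1^2,Y]=1 .$$

### 3.3. The element α is nontrivial

Represent α by $l=\xi\eta\bar\xi\bar\eta$. Here ξ is a lasso in R ∩ P around leaf 1 of A that avoids A′, and η is a lasso in R′ ∩ P around leaf 2 of A′ that avoids A. Such lassos exist: leave the strip vertically from b and stay outside it until returning. Take them transverse to the trees.

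Suppose h: W → S² is as in (C). A small perturbation of h relative to ∂W does not change the topology of the pullback. So we may assume that h is transverse to the edges, vertices and crossings of both trees.

The pullback of the immersed tree A along h is then a finite graph immersed in W, possibly with circle components. Let Γ be the union of those components of this abstract graph that meet ∂W. Define Γ′ from A′ in the same way.

*No point of Γ or Γ′ lies over any Δ_p.* Otherwise, follow a path in that graph from ∂W until it first lies over some ∂Δ_p. This path has two lifts to $h^*N$. One is in the base sheet. The other is in the lower sheet of Σ_p, since U_p contains the whole tree. The two lifts end at the same point, on the fold over ∂Δ_p. So the component in (C) has a boundary point outside the base-sheet lift of l, and it is not a disc. This proves the claim.

Consequently Γ and Γ′ have only trivalent vertices and endpoints on ∂W.

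Let E = 𝔽₂⁴/⟨(1,1,1,1)⟩, with standard generators e₁, …, e₄. In each tree, label leg i by e_i and the bar by e₁ + e₂ = e₃ + e₄. Pull these labels back to Γ and Γ′. The labels at each trivalent vertex sum to zero.

Every row and column of ω has even sum, so ω defines a bilinear form E × E → 𝔽₂. By (3), this form vanishes on the labels of an edge of A and an edge of A′ whenever they cross. For the two bars, this is the equality 0 + 1 + 1 + 0 = 0.

The labelled graph Γ is a 1-cycle in (W, ∂W) with coefficients in E. Since H₁(W, ∂W; E) = 0, there is a locally constant function u: W ∖ Γ → E that changes by the label of an edge on crossing that edge. Normalize u to be 0 at the base point.

Along an edge of Γ′ with label e, the value ω(u, e) is constant, because crossings of Γ with Γ′ lie over crossings of A with A′. Call this value the *weight* of the edge. The three weights at each trivalent vertex of Γ′ sum to zero. Every edge that is not a circle has two ends, so the weights at the endpoints of Γ′ on ∂W also sum to zero in 𝔽₂.

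We now compute this sum directly. The tail of a lasso is traversed twice, so the labels met by ξ sum to e₁ and those met by η sum to e₂. Hence u = e₁ along η and u = 0 along $\bar\eta$. All endpoints of Γ′ lie on these two arcs. The sum of their weights is therefore

$$\omega(e_1,e_2)+\omega(0,e_2)=\omega_{12}=1 .$$

This contradiction shows that α ≠ 1. So α has order 2, and Theorem B is proved. ∎

## References

[Gi] C. H. Giffen, *Link concordance implies link homotopy*, Math. Scand. 45 (1979), 243–254.

[Go] D. L. Goldsmith, *Concordance implies homotopy for classical links in M³*, Comment. Math. Helv. 54 (1979), 347–355.

[Gr] E. Graff, *Homotopy braid groups are torsion-free*, arXiv:2405.04422.

[HL] N. Habegger and X.-S. Lin, *The classification of links up to link-homotopy*, J. Amer. Math. Soc. 3 (1990), 389–419.

[Hu] S. P. Humphries, *Torsion-free quotients of braid groups*, Internat. J. Algebra Comput. 11 (2001), 363–373.

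[KLW] P. Kirk, C. Livingston and Z. Wang, *The Gassner representation for string links*, Commun. Contemp. Math. 3 (2001), 87–136; arXiv:math/9806035.

[LD] J.-Y. Le Dimet, *Enlacements d'intervalles et représentation de Gassner*, Comment. Math. Helv. 67 (1992), 306–315.

[Me] S. A. Melikhov, *Transverse fundamental group and projected embeddings*, Proc. Steklov Inst. Math. 290 (2015), 155–165; arXiv:1505.00505. References are to the arXiv text.
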